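\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Linear Codes with a Few Weights Are Nearly Divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The codes with a few weights that arise from difference sets and highly nonlinear functions have weights divisible by a large power of the characteristic. In this paper, it is proved that this is forced by the number of weights, up to a small correction. For $0<\varepsilon\le 1$, every $t$-weight code of dimension $k$ over $\gf(q)$ becomes divisible by a power $\Delta\ge q^{\gamma k-4}$ of the characteristic once the multiplicities of at most $\Delta^{\varepsilon}$ columns are changed, where $\gamma=(\varepsilon/(2+\varepsilon))^{t-1}$. This extends the divisibility phenomenon of Delsarte's theorem on two-weight codes to every $t$. The correction cannot be omitted, and for $\varepsilon<1$ the exponent $\gamma$ cannot exceed $\varepsilon^{t-1}$. For codes whose automorphism group has no short orbits, including many cyclic codes, no correction is needed and the dependence on $t$ is quasi-polynomial. The proofs rest on a stability theorem for divisible codes that holds uniformly in the length and the dimension, and whose threshold has the best possible order.
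\end{abstract}

\section{Introduction}\label{sec-intro}

In what follows, $p$ is any prime and $q=p^h$. A linear code $\C$ of length $n$ and dimension $k\ge 1$ over $\gf(q)$ is called an $[n,k]$ code. It is a \emph{$t$-weight code} when its nonzero codewords have exactly $t$ different Hamming weights, and it is \emph{$\Delta$-divisible} when $\Delta$ divides all these weights. The number $1$ counts as a power of $p$.

Ding \cite{Ding} obtained one-weight, two-weight and three-weight codes by taking difference sets, almost difference sets and supports of Boolean functions as sets of columns, and asked what other difference sets would give. The weights of his codes are divisible by a power of $p$ whose exponent grows linearly with the dimension. The same holds for the five weights that he conjectured for the code of the Glynn II hyperoval. In each case the divisibility comes from evaluating a particular character sum. It is natural to ask whether it is a feature of the constructions or of all codes with a few weights.

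For two weights there is a classical answer. Delsarte \cite{Del72} proved that the weights of a projective two-weight code are consecutive multiples of a power of $p$. For general $t$, the MacWilliams identities show that $q^k$ divides $q^t$ times the product of the nonzero weights (cf.\ \cite{Del73}). This makes \emph{one} weight highly divisible, but says nothing of that kind about the others. In fact the others need not be divisible at all. Puncturing a binary two-weight code with even weights in one nonzero coordinate gives a code with at most four nonzero weights, some of them odd.

The purpose of this paper is to show that changes of this kind are the only obstruction. The main result is Theorem~\ref{thm-main}. It says that, for $0<\varepsilon\le1$, every $t$-weight $[n,k]$ code becomes $\Delta$-divisible for a power $\Delta$ of $p$ with
$$
q^{(\varepsilon/(2+\varepsilon))^{t-1}k-4}\le \Delta\le n,
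$$
after the multiplicities of at most $\Delta^\varepsilon$ columns are changed. Nothing is assumed about the length, the dual distance, the spacing of the weights or the symmetry of the code. Theorem~\ref{thm-layers} decomposes the code into at most $t$ highly divisible layers, and Theorem~\ref{thm-sharp} shows that the exponential dependence on $t$ is necessary. Theorem~\ref{thm-orbits} gives divisibility without any correction for codes with no short orbits. All of this is derived from Theorem~\ref{thm-stab}, which describes the codes whose weights are close to multiples of $\Delta$.

\section{Mathematical foundations}

\subsection{Multisets of points}

Put $V=\gf(q)^k$, with standard inner product $\langle \xi,x\rangle$. A \emph{point} is a one-dimensional subspace of $V$. A \emph{signed multiset} is an integer-valued function $M$ on the points, and $\supp(M)$ is the set of points where it is nonzero. Its \emph{weight function} is
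$$
w_M(\xi)=\sum_{P:\ \langle \xi,P\rangle\ne 0}M(P),\qquad \xi\in V .
$$
The values of $w_M$ are the \emph{weights} of $M$. We call $M$ \emph{$\Delta$-divisible} if they are all multiples of $\Delta$.

Fix a generator matrix $G$ of an $[n,k]$ code $\C$. The \emph{multiset of $\C$} assigns to each point the number of columns of $G$ that span it. If $M$ is this multiset, then $w_M(\xi)$ is the Hamming weight of $\xi G$, and it vanishes only for $\xi=0$. Passing from $M$ to $M-S$ changes the multiplicities of the columns in $\supp(S)$. Negative multiplicities are allowed in $M-S$. They can be removed, without affecting $\Delta$-divisibility, by adding multiples of $\Delta$.

\subsection{Group characters and the Fourier transform}

Let $\zeta=e^{2\pi\sqrt{-1}/p}$, and write $\xi\cdot x=\tr(\langle\xi,x\rangle)$, where $\tr$ is the trace onto $\gf(p)$. The Fourier transform of $g:V\to\Q$ is
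$$
\hat g(\xi)=\sum_{x\in V}g(x)\zeta^{\xi\cdot x}.
$$
The symbols $\E$ and $\var$ denote mean and variance for the uniform distribution. Parseval's identity reads $\sum_x g(x)^2=\E|\hat g|^2$.

Let $\cH$ be the ring of integer-valued functions on $V$ that are constant on the orbits of $\gf(p)^*$, and put
$$
\Lambda=\{\hat g: g\in\cH\}.
$$
For $g\in\cH$, the values of $\hat g$ are algebraic integers fixed by the Galois group of $\Q(\zeta)$, and so $\Lambda\subseteq\cH$. Since $\cH$ is closed under convolution, $\Lambda$ is a subring of $\cH$. It contains the integer constants. Conversely, every $R\in\cH$ equals $\hat g$ for a unique function $g$, which is rational-valued and constant on the orbits of $\gf(p)^*$. We have $R\in\Lambda$ exactly when this $g$ is integer-valued.

To a signed multiset $M$ we attach $f_M\in\cH$, given by $f_M(x)=M(\gf(q)x)$ for $x\neq0$ and by $f_M(0)=-(q-1)\sum_P M(P)$. The sum of $\zeta^{\xi\cdot x}$ over the nonzero vectors of a point $P$ is $q-1$ if $\langle\xi,P\rangle=0$, and is $-1$ otherwise. Therefore
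\begin{equation}\label{eqn-weight}
\hat f_M=-q\,w_M .
\end{equation}
The functions $f_M$ are precisely the integer-valued functions with sum zero that are constant on the orbits of $\gf(q)^*$. Hence every $R\in\Lambda$ that is constant on these orbits and satisfies $R(0)=0$ equals $-q\,w_S$ for a unique signed multiset $S$.

\subsection{Congruences modulo a power of $p$}

For $D=p^d$, define the ring
$$
\Lambda_D=\Lambda+D\cH .
$$
A function in $\cH$ that is congruent modulo $D$ to a member of $\Lambda_D$ is again in $\Lambda_D$.

Given $R\in\cH$, a vector $\xi\in V$, a $\gf(p)$-linear map $\phi:\gf(p)^d\to V$ and $u\in\gf(p)^d$, put
\begin{equation}\label{eqn-test}
T_u=\frac1D\sum_{y\in\gf(p)^d}R(\xi+\phi y)\,\zeta^{-u\cdot y}.
\end{equation}
Let $\phi^*:V\to\gf(p)^d$ be the adjoint of $\phi$, so that $(\phi y)\cdot x=y\cdot\phi^*x$. If $R=\hat g$, then orthogonality of characters gives
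\begin{equation}\label{eqn-bucket}
T_u=\sum_{x:\ \phi^*x=u}g(x)\,\zeta^{\xi\cdot x}.
\end{equation}

\begin{lemma}\label{lem-test}
If $R\in\Lambda_D$, then $T_u\in\Z[\zeta]$ for all $\xi$, $\phi$ and $u$.
\end{lemma}

\begin{proof}
The number $T_u$ is additive in $R$. Use (\ref{eqn-bucket}) for $R\in\Lambda$, and (\ref{eqn-test}) for $R\in D\cH$.
\end{proof}

\begin{lemma}\label{lem-isolate}
Let $\hat g\in\Lambda_D$. If $g$ takes non-integer values at no more than $D$ vectors, then it takes none.
\end{lemma}

\begin{proof}
Suppose that $g(x)\notin\Z$. For a uniformly random $\phi$ and a fixed $x'\ne x$, the event $\phi^*x'=\phi^*x$ has probability $1/D$. At most $D-1$ vectors $x'\neq x$ have $g(x')\notin\Z$. So some $\phi$ satisfies $\phi^*x'\ne\phi^*x$ for all of them. Take $\xi=0$ and $u=\phi^*x$. By (\ref{eqn-bucket}), $T_u$ is $g(x)$ plus an integer. By Lemma~\ref{lem-test}, the rational number $T_u$ is an integer. This is a contradiction.
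\end{proof}

\section{Linear codes with weights close to multiples of a prime power}

Adding or deleting a few columns of a $\Delta$-divisible code gives a code whose weights are close to one residue class modulo $\Delta$. The next theorem is the converse.

\begin{theorem}\label{thm-stab}
Let $M$ be the multiset of a linear code over $\gf(q)$, let $\Delta$ be a power of $p$, and let $b\in\Z$. Let $e(\xi)$ be the residue of $w_M(\xi)-b$ modulo $\Delta$ in the interval $(-\Delta/2,\Delta/2]$. Suppose that
$$
\E\,e^2<\frac{\Delta}{9q(p+1)} .
$$
Then there is a signed multiset $S$ with $w_S=e-e(0)$. It satisfies
$$
\sum_P S(P)^2=\frac{q^2}{q-1}\,\var(e),
$$
and $M-S$ is $\Delta$-divisible.
\end{theorem}

Two lemmas are required. The second one is also the tool for the later sections.

\begin{lemma}\label{lem-dichotomy}
Let $R=\hat g\in\Lambda_D$ and $\tau=\E R^2$. If $0<\tau<D/(9(p+1))$, then $\max|g|>2/3$ or $\max|R|>2D/3$.
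\end{lemma}

\begin{proof}
Assume that $|g|\le2/3$ and $|R|\le 2D/3$ everywhere.

Fix $\xi$ and $\phi$. Since $R$ is rational-valued, the Galois conjugates of $T_u$ are the numbers $T_{cu}$ with $c\in\gf(p)^*$. They are algebraic integers by Lemma~\ref{lem-test}. If $T_u\neq0$, their product is a nonzero integer, so the mean of $|T_{cu}|^2$ over $c$ is at least $1$. The mean of $|T_{cu}|^4$ is at least the square of that mean, and hence at least the mean itself. Summing over $u$, we get
\begin{equation}\label{eqn-24}
\sum_u|T_u|^2\le\sum_u|T_u|^4 .
\end{equation}

Now choose $\xi$ and $\phi$ uniformly and independently. By Parseval's identity on $\gf(p)^d$, the left side of (\ref{eqn-24}) is $D^{-1}\sum_yR(\xi+\phi y)^2$, whose mean is $\tau$. Expanding the fourth power shows that the right side has mean
$$
\frac1{D^2}\sum_{a,b\in\gf(p)^d}J(a,b),\qquad
J(a,b)=\E\big[R(\xi)R(\xi+\phi a)R(\xi+\phi b)R(\xi+\phi a+\phi b)\big].
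$$
There are three kinds of pairs $(a,b)$.
\begin{itemize}
\item For $a=b=0$, we have $J(0,0)=\E R^4\le(2D/3)^2\tau$. This term contributes at most $4\tau/9$.
\item If $a$ and $b$ are linearly independent, then $\xi$, $\phi a$ and $\phi b$ are independent and uniform. Substituting $R=\hat g$ gives $J(a,b)=\sum_xg(x)^4\le4\tau/9$. There are fewer than $D^2$ such pairs, so they contribute at most $4\tau/9$.
\item The remaining $(p+1)(D-1)$ pairs span a one-dimensional space. By symmetry we may assume that $a\ne0$. Then both $(\xi,\ \xi+\phi a)$ and $(\xi+\phi b,\ \xi+\phi a+\phi b)$ are uniform on $V\times V$. The Cauchy--Schwarz inequality gives $|J(a,b)|\le\tau^2$. These pairs contribute at most $(p+1)\tau^2/D$, which is less than $\tau/9$.
\end{itemize}
The total is less than $\tau$, contrary to (\ref{eqn-24}).
\end{proof}

\begin{lemma}\label{lem-key}
Let $R\in\Lambda_D$ satisfy $|R|\le D/2$ and $\E R^2<D/(9(p+1))$. Then $R=\hat\sigma$ for some $\sigma\in\cH$. In particular, $\sigma$ is nonzero at no more than $\E R^2$ vectors.
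\end{lemma}

\begin{proof}
Starting from $R_0=R$, we construct functions $R_i=\hat g_i\in\Lambda_D$ with strictly decreasing mean squares. Suppose that $R_i\ne0$. By Lemma~\ref{lem-dichotomy}, one of the following steps is available.
\begin{itemize}
\item If $|g_i(x)|>2/3$, let $O$ be the $\gf(p)^*$-orbit of $x$, and subtract $\mathrm{sgn}(g_i(x))\,\widehat{\one_O}$ from $R_i$. By Parseval's identity, the mean square drops by $|O|(2|g_i(x)|-1)>|O|/3$.
\item If $|R_i(\xi)|>2D/3$, let $O$ be the $\gf(p)^*$-orbit of $\xi$, and subtract $\mathrm{sgn}(R_i(\xi))\,D\one_O$ from $R_i$. The mean square drops again.
\end{itemize}
Each $R_i$ is integer-valued, so the process reaches $0$ after finitely many steps. Collecting the two kinds of steps, we obtain $R=\hat\sigma+DK$ with $\sigma,K\in\cH$ and
$$
\sum_x|\sigma(x)|\le3\,\E R^2<D/9 .
$$
It follows that $|DK|\le D/2+D/9<D$, so $K=0$. The last assertion follows from $\sum_x\sigma(x)^2=\E R^2$.
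\end{proof}

\subsection*{Proof of Theorem \ref{thm-stab}}

Put $D=q\Delta$ and $R=-qe$. Then $R\equiv\hat f_M+qb\pmod D$ by (\ref{eqn-weight}), so $R\in\Lambda_D$. Moreover, $|R|\le D/2$ and $\E R^2<D/(9(p+1))$. Lemma~\ref{lem-key} gives $R\in\Lambda$. The function $R-R(0)$ vanishes at $0$ and is constant on the orbits of $\gf(q)^*$. Hence it equals $-q\,w_S$ for a signed multiset $S$, that is, $w_S=e-e(0)$. By Parseval's identity,
$$
(q-1)\sum_PS(P)^2=\sum_{x\ne0}f_S(x)^2=q^2\,\var(e).
$$
Finally, $w_M-w_S\equiv b+e(0)\equiv0\pmod\Delta$. \hfill$\square$

\medskip
The size of the correction does not depend on the length or the dimension. The next example shows that no such conclusion holds when $\E\,e^2=\Delta/2$.

\begin{example}\label{exam-threshold}
Let $q=2$, $k=2r$, $s\ge2$ and $\Delta=2^{2s-1}$. Regard the coordinates $\xi_i$ as integers in $\{0,1\}$, and let $Q(\xi)\in\{0,1\}$ be the parity of $\sum_{i=1}^r\xi_{2i-1}\xi_{2i}$. Expanding $(-1)^Q=\prod_i(1-2\xi_{2i-1}\xi_{2i})$ gives
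$$
-2^{s+1}Q\equiv\sum_{1\le|I|<s}(-1)^{|I|}\,2^{s-|I|}\prod_{i\in I}(2\xi_{2i-1})(2\xi_{2i})\pmod{2\Delta},
$$
where $I$ runs over subsets of $\{1,\ldots,r\}$. Since $2\xi_i=1-(-1)^{\xi_i}$ lies in $\Lambda$, so does the right side, and it vanishes at $0$. Hence some signed multiset $M$ has $w_M\equiv2^sQ\pmod\Delta$. Adding multiples of $\Delta$ makes all multiplicities positive, so $M$ is the multiset of a code of dimension $2r$. With $b=2^{s-1}$ we have $e^2=\Delta/2$ everywhere.

If $M-S$ is $\Delta$-divisible, then $w_S\equiv 2^sQ\pmod\Delta$. As $Q$ has no nonzero period, $\supp(S)$ must span $V$. Thus $|\supp(S)|\ge2r$, where $r$ is arbitrary and $\Delta$ is fixed.
\end{example}

\section{Linear codes with a few weights}

\subsection{The general case}

The following is the main result of the paper.

\begin{theorem}\label{thm-main}
Let $M$ be the multiset of a $t$-weight $[n,k]$ code over $\gf(q)$. Let $0<\varepsilon\le1$ and
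$$
\gamma=\left(\frac{\varepsilon}{2+\varepsilon}\right)^{t-1}.
$$
Then there are a power $\Delta$ of $p$ and a signed multiset $S$ such that
\begin{enumerate}
\item $q^{\gamma k-4}\le\Delta\le n$;
\item $|\supp(S)|\le\Delta^\varepsilon$;
\item $M-S$ is nonzero, is $\Delta$-divisible, and has at most $t$ nonzero weights;
\item every element of $\GL(V)$ that preserves $M$ also preserves $S$.
\end{enumerate}
\end{theorem}

For instance, every three-weight code becomes divisible by some $\Delta\ge q^{k/9-4}$ after a change at no more than $\Delta$ points. The correction $S$ has a structure of the same kind, as the next theorem shows.

\begin{theorem}\label{thm-layers}
With the notation of Theorem~\ref{thm-main}, there are powers $\Delta_1<\cdots<\Delta_l$ of $p$, where $l\le t$, and a decomposition $M=M_1+\cdots+M_l$ into signed multisets such that each $M_i$ is $\Delta_i$-divisible and
$$
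|\supp(M_1+\cdots+M_{i-1})|\le\Delta_i^{\varepsilon},\qquad
|\supp(M_1+\cdots+M_i)|\le(q^4\Delta_i)^{2/\gamma}.
$$
\end{theorem}

The proofs need some notation, which is kept in Section~\ref{sec-orbits}. Put
$$
W=-q\,w_M\in\Lambda .
$$
This function takes $t+1$ values, all of them multiples of $q$. For $s\ge0$, let $r(s)$ be the number of residue classes modulo $p^s$ that contain a value of $W$. Then $r$ is nondecreasing, $r(h)=1$, and $r(s)=t+1$ for large $s$. For $1\le i\le t$ define
$$
a_i=\max\{s: r(s)\le i\},\qquad A_i=a_1+\cdots+a_i,
$$
and let $A_0=0$. Then $h\le a_1\le\cdots\le a_t$, and
\begin{equation}\label{eqn-r}
r(s)=1+|\{i: a_i<s\}| .
\end{equation}

List the values of $W$ as $\omega_0=0,\omega_1,\ldots,\omega_t$, so that for every $s$ the first $r(s)$ of them are pairwise incongruent modulo $p^s$. Such a list is built by passing from $s$ to $s+1$ and appending one value from each class not yet represented. Let $v$ denote the $p$-adic valuation.

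\begin{lemma}\label{lem-product}
For $0\le l\le i\le t$,
$$
v\Big(\prod_{0\le l'\le i,\ l'\ne l}(\omega_l-\omega_{l'})\Big)\le A_i .
$$
Furthermore, $A_t\ge hk$.
\end{lemma}

\begin{proof}
Let $s\ge1$. The numbers $\omega_0,\ldots,\omega_i$ meet $\min\{i+1,r(s)\}$ classes modulo $p^s$. So at most $\max\{0,i+1-r(s)\}$ of them, other than $\omega_l$, are congruent to $\omega_l$. By (\ref{eqn-r}), this bound is the number of indices $i'\le i$ with $a_{i'}\ge s$. Summing over $s$ proves the first assertion.

The function $\prod_{l=1}^t(W-\omega_l)$ lies in $\Lambda$. It vanishes at every $\xi\ne0$ and equals $c=\prod_{l=1}^t(\omega_0-\omega_l)$ at $\xi=0$. It is therefore the transform of the constant function $c/q^k$, which must be an integer. Thus $hk\le v(c)\le A_t$.
\end{proof}

Put $\lambda=2/\varepsilon\ge2$. We call an index $j\in\{0,\ldots,t-1\}$ a \emph{break} if $j=0$ or
\begin{equation}\label{eqn-break}
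a_{j+1}\ge\lambda A_j+h+4 .
\end{equation}
For a break $j$, put $\Delta(j)=p^{a_{j+1}}/q$.

\begin{lemma}\label{lem-split}
For every break $j$ there is a signed multiset $S(j)$ with the following properties. For each $\xi$, the number $-q\,w_{S(j)}(\xi)$ is the one among $\omega_0,\ldots,\omega_j$ that is congruent to $W(\xi)$ modulo $q\Delta(j)$. Moreover,
$$
|\supp(S(j))|\le p^{2A_j}\le\Delta(j)^{\varepsilon}.
$$
\end{lemma}

\begin{proof}
For $j=0$ take $S(0)=0$. Now let $j\ge1$, and put $D=p^{a_{j+1}}$ and $A=A_j$. By (\ref{eqn-break}) we have $a_{j+1}>a_j$, so $r(a_{j+1})=j+1$. Hence the sets
$$
X_l=\{\xi\in V: W(\xi)\equiv\omega_l \pmod D\},\qquad 0\le l\le j,
$$
partition $V$. Also by (\ref{eqn-break}), $p^{2A}\le\Delta(j)^\varepsilon$ and
\begin{equation}\label{eqn-small}
p^{2A}\le D/p^5<D/(9(p+1)).
\end{equation}

Fix $l\le j$, and let $F_l(z)=\prod_{l'\le j,\ l'\ne l}(z-\omega_{l'})$. Then $F_l(W)\in\Lambda$, and
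$$
F_l(W)\equiv F_l(\omega_l)\,\one_{X_l}\pmod D .
$$
Lemma~\ref{lem-product} gives $v(F_l(\omega_l))\le A$. Thus some integer multiple of $F_l(\omega_l)$ is congruent to $p^A$ modulo $D$, and so $p^A\one_{X_l}\in\Lambda_D$. By (\ref{eqn-small}), Lemma~\ref{lem-key} applies to this function. We obtain $p^A\one_{X_l}=\hat\sigma_l$, where $\sigma_l\in\cH$ is nonzero at no more than $p^{2A}|X_l|/|V|$ vectors.

Put
$$
g=p^{-A}\sum_{l=0}^j\omega_l\sigma_l,\qquad\text{so that}\qquad \hat g=\sum_{l=0}^j\omega_l\one_{X_l}.
$$
The function $g$ is nonzero at no more than $p^{2A}<D$ vectors. Since $\hat g\equiv W\pmod D$, we have $\hat g\in\Lambda_D$. Lemma~\ref{lem-isolate} now shows that $g$ is integer-valued. Finally, $\hat g$ is constant on the orbits of $\gf(q)^*$, and $\hat g(0)=\omega_0=0$. Hence $g=f_{S(j)}$ for a signed multiset $S(j)$, which has the stated properties.
\end{proof}

\begin{lemma}\label{lem-growth}
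Let $j$ be a break and let $j<j'\le t$. If no break lies strictly between $j$ and $j'$, then $p^{\gamma A_{j'}}\le q^4\Delta(j)$.
\end{lemma}

\begin{proof}
Put $\beta=(h+4)/\lambda$. Then $\beta\le5h/2$, and $\gamma=(1+\lambda)^{1-t}$. If $1\le i\le t-1$ and $i$ is not a break, then $A_{i+1}+\beta<(1+\lambda)(A_i+\beta)$. Therefore
$$
A_{j'}+\beta\le(1+\lambda)^{j'-j-1}(A_{j+1}+\beta).
$$
For $j=0$, the right side is at most $(a_1+\beta)/\gamma$. For $j\ge1$, inequality (\ref{eqn-break}) gives $A_j+\beta\le a_{j+1}/\lambda$. So $A_{j+1}+\beta\le(1+\lambda)a_{j+1}$, and the right side is at most $(1+\lambda)^{j'-j}a_{j+1}\le a_{j+1}/\gamma$. In both cases $\gamma A_{j'}\le a_{j+1}+3h$, as required.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-main}}

Let $j$ be the largest break, and take $\Delta=\Delta(j)$ and $S=S(j)$. Lemma~\ref{lem-growth} with $j'=t$ and the inequality $A_t\ge hk$ give $\Delta\ge q^{\gamma k-4}$. Lemma~\ref{lem-split} gives the bound on $|\supp(S)|$ and shows that $M-S$ is $\Delta$-divisible.

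Since $r(a_{j+1})\le j+1<t+1$, two different values of $w_M$ are congruent modulo $\Delta$. Their difference is at most $n$, so $\Delta\le n$. The function $w_S$ takes only $j+1$ values, so it differs from $w_M$, and $M-S\neq0$.

By Lemma~\ref{lem-split}, $w_S(\xi)$ is determined by $w_M(\xi)$. Hence $M-S$ has at most $t$ nonzero weights. For the same reason, if $T\in\GL(V)$ preserves $M$, then its transpose preserves $w_M$ and $w_S$. By Fourier inversion, $T$ preserves $S$. \hfill$\square$

\subsection*{Proof of Theorem \ref{thm-layers}}

Let $0=j_1<\cdots<j_l$ be the breaks, and put $j_{l+1}=t$. Define $\Delta_i=\Delta(j_i)$ and $S_i=S(j_i)$ for $i\le l$, and let $S_{l+1}=M$. By (\ref{eqn-break}), the $\Delta_i$ are strictly increasing. Put $M_i=S_{i+1}-S_i$. Since $S_1=0$, we have $M_1+\cdots+M_i=S_{i+1}$.

Both $w_{S_i}$ and $w_{S_{i+1}}$ are congruent to $w_M$ modulo $\Delta_i$, so $M_i$ is $\Delta_i$-divisible. Lemma~\ref{lem-split} gives $|\supp(S_i)|\le\Delta_i^\varepsilon$. We also have $|\supp(S_{i+1})|\le p^{2A_{j_{i+1}}}$. For $i<l$ this is Lemma~\ref{lem-split}, and for $i=l$ it follows from $q^k\le p^{A_t}$. Lemma~\ref{lem-growth} bounds this number by $(q^4\Delta_i)^{2/\gamma}$. \hfill$\square$

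\subsection{The dependence on the number of weights}

The exponent $\gamma$ decreases exponentially with $t$. Codes of Solomon--Stiffler type \cite{SS} show that it has to, even for projective codes.

\begin{theorem}\label{thm-sharp}
Fix $q$, $t\ge2$ and $0<\varepsilon<1$. For every sufficiently large $k$ there is a projective $t$-weight $[n,k]$ code over $\gf(q)$, with multiset $M$, that has the following property. If $\Delta\le n$ is a power of $p$ and $M-S$ is $\Delta$-divisible for some $S$ with $|\supp(S)|\le\Delta^\varepsilon$, then
$$
\Delta\le q^{\varepsilon^{t-1}k+4t}.
$$
\end{theorem}

\begin{proof}
Put $k_t=k$ and $k_i=\lceil\varepsilon k_{i+1}\rceil+3$ for $1\le i<t$. Then $\varepsilon^{t-1}k\le k_1\le\varepsilon^{t-1}k+4(t-1)$. For large $k$ we also have $k_{i+1}\ge k_i+3$. Choose subspaces $U_1\subset\cdots\subset U_t=V$ with $\dim U_i=k_i$, and let $[U_i]$ be the indicator function of the set of points in $U_i$. Define
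$$
N_j=\sum_{i=1}^j(-1)^{t-i}[U_i],\qquad M=N_t .
$$
Then $M$ takes only the values $0$ and $1$, and its support spans $V$. The only nonzero weight of $[U_i]$ is $q^{k_i-1}$. Hence the nonzero weights of $M$ are the $t$ different numbers $\sum_{i\ge j}(-1)^{t-i}q^{k_i-1}$ with $1\le j\le t$.

It suffices to show that $\Delta\le q^{k_1+2}$. Suppose otherwise, and let $j$ be the largest index with $q^{k_j+2}<\Delta$. As $\Delta\le n<q^k$, we have $j<t$, and $\Delta\le q^{k_{j+1}+2}$. Put $D=\min\{\Delta,\,q^{k_{j+1}-1}\}$. Then $D\ge q^{k_j+2}$ and $D\ge\Delta/q^3$.

Both $M-S$ and $M-N_j$ are $D$-divisible, and so is $N_j-S$. By (\ref{eqn-weight}), the function $g=f_{N_j-S}/p$ satisfies $\hat g\in D\cH$. It is nonzero at no more than $q^{k_j}+q\Delta^\varepsilon$ vectors. This number is at most $D$ for large $k$, because $\Delta>q^{k_1}$ and $\varepsilon<1$. Lemma~\ref{lem-isolate} shows that $g$ is integer-valued, that is, $S\equiv N_j\pmod p$.

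Now $N_j=\pm1$ at every point of $U_j$ outside $U_{j-1}$, where $U_0=\{0\}$. There are at least $q^{k_j-1}$ such points. Hence
$$
q^{k_j-1}\le\Delta^\varepsilon\le q^{\varepsilon(k_{j+1}+2)} .
$$
This gives $k_j<\varepsilon k_{j+1}+3$, contrary to the definition of $k_j$.
\end{proof}

Thus the best possible exponent in Theorem~\ref{thm-main} lies between $(\varepsilon/3)^{t-1}$ and $\varepsilon^{t-1}$.

\subsection{The Boolean case}

For $f:\gf(2)^m\to\gf(2)$, let $W_f(\xi)=\sum_x(-1)^{f(x)+\xi\cdot x}$ be the Walsh transform, and let $D_f$ be the support of $f$. As observed in \cite{Ding}, the code whose columns are the elements of $D_f$ has the weights $(2|D_f|+W_f(\xi))/4$ for $\xi\ne0$. Rothaus \cite{Rothaus} showed that bent functions in $m\ge4$ variables have algebraic degree at most $m/2$. Theorem~\ref{thm-main} gives a bound of the same type for every function with a few Walsh values.

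\begin{corollary}\label{cor-boolean}
Let $f$ be a non-affine Boolean function in $m$ variables such that $W_f$ takes at most $t$ values on the nonzero vectors. Let $\varepsilon$ and $\gamma$ be as in Theorem~\ref{thm-main}. Then, for some nonnegative integer $s\ge\gamma m-4$, the function $f$ agrees with a function of algebraic degree less than $m-s$ at all but at most $2^{\varepsilon s}+1$ inputs.
\end{corollary}

\begin{proof}
After adding $1$ to $f$ if necessary, we have $|D_f|\ge2^{m-1}$. As $f$ is not affine, $D_f$ spans $\gf(2)^m$. So $M=D_f\setminus\{0\}$ is the multiset of a binary code of dimension $m$ with at most $t$ nonzero weights. Let $\Delta=2^s$ and $S$ be given by Theorem~\ref{thm-main}. Then $\gamma m-4\le s<m$.

Put $g=f_{M-S}$. By (\ref{eqn-weight}), $2^{s+1}$ divides $\hat g$. The sum of $g$ over an affine subspace of codimension $s$ is $2^{-s}$ times a signed sum of values of $\hat g$, and is therefore even. So $g\bmod2$ has degree less than $m-s$. It agrees with $f$ outside $\supp(S)\cup\{0\}$.
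\end{proof}

\section{Linear codes with a few weights and no short orbits}\label{sec-orbits}

The correction in Theorem~\ref{thm-main} inherits the symmetries of the code, so long orbits tend to rule it out. In this situation we can treat all the weight classes at once, and the exponential dependence on $t$ disappears.

\begin{theorem}\label{thm-orbits}
Let $M$ be the multiset of a $t$-weight code $\C$ over $\gf(q)$. Suppose that a group $\Gamma\le\GL(V)$ preserves $M$, and that every orbit of $\Gamma$ on the nonzero vectors has at least $L$ elements. Then $\C$ is $\Delta$-divisible for a power $\Delta$ of $p$ with
$$
\Delta\ge L^{\theta}/q^4,\qquad\text{where }\ \theta=(8t)^{-1-\lfloor\log_{3/2}t\rfloor}.
$$
\end{theorem}

We first prove a lemma. Write $\nu(d)=r(d)-1$, the number of indices $i$ with $a_i<d$.

\begin{lemma}\label{lem-step}
Under the hypotheses of Theorem~\ref{thm-orbits}, let $d$ be an integer with $30\le d\le\log_pL$ and $\nu(d)\ge1$. Then $\nu(\lceil d/(8t)\rceil)<\frac23\,\nu(d)$.
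\end{lemma}

\begin{proof}
Put $j=\nu(d)$ and $D=p^d$. For $0\le l\le j$, let $X_l$ be the set of $\xi$ with $W(\xi)\equiv\omega_l\pmod D$. These sets are nonempty and partition $V$. Consider the lattice
$$
\cL=\Big\{z\in\Z^{j+1}:\ \sum_{l=0}^jz_l\one_{X_l}\in\Lambda_D\Big\}.
$$
We bound its index in $\Z^{j+1}$ from both sides.

The lattice contains $D\Z^{j+1}$. For $0\le i\le j$, let $G_i(x)=\prod_{l<i}(x-\omega_l)$. Since $G_i(W)\in\Lambda$, the vector $(G_i(\omega_0),\ldots,G_i(\omega_j))$ is in $\cL$. Its entries before position $i$ vanish, and its entry in position $i$ has valuation at most $A_i$ by Lemma~\ref{lem-product}. Combining it with $D$ times the $i$th unit vector, we can make that entry a power of $p$ not exceeding $p^{\min\{A_i,d\}}$. The resulting vectors form a triangular system. Hence
\begin{equation}\label{eqn-upper}
\log_p[\Z^{j+1}:\cL]\le\sum_{i=1}^j\min\{A_i,d\}.
\end{equation}

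Let $B$ be the largest integer with $B^2<D/(9(p+1))$, so that $(B+1)^2>p^{d-5}$. Suppose that $z\in\cL$ has $z_0=0$ and $|z_l|\le B$ for all $l$. By Lemma~\ref{lem-key}, $\sum_lz_l\one_{X_l}=\hat\sigma$, where $\sigma$ is nonzero at fewer than $D\le L$ vectors. As $\hat\sigma$ is a function of $W$, the function $\sigma$ is invariant under $\Gamma$. So $\sigma$ vanishes at every nonzero vector, $\hat\sigma$ is constant, and $z=0$. It follows that the vectors in $\{0\}\times\{0,\ldots,B\}^j$ are pairwise incongruent modulo $\cL$. Hence
\begin{equation}\label{eqn-lower}
\log_p[\Z^{j+1}:\cL]>j(d-5)/2\ge5jd/12 ,
\end{equation}
where the last step uses $d\ge30$.

Put $m=\lceil2j/3\rceil$. If $A_m\le d/8$, then the right side of (\ref{eqn-upper}) is at most $md/8+(j-m)d\le5jd/12$, contrary to (\ref{eqn-lower}). Thus $A_m>d/8$, and $a_m\ge A_m/m>d/(8t)$. Consequently, $\nu(\lceil d/(8t)\rceil)\le m-1<2j/3$.
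\end{proof}

\subsection*{Proof of Theorem \ref{thm-orbits}}

Put $u=1+\lfloor\log_{3/2}t\rfloor$ and $d_0=\lfloor\log_pL\rfloor$, so that $\theta=(8t)^{-u}\le1/8$. If $\theta d_0<30/8$, then $L^\theta<p^4$, and $\Delta=1$ will do.

Otherwise define $d_{i+1}=\lceil d_i/(8t)\rceil$. Then $d_i\ge d_0/(8t)^i$, and so $30\le d_i\le d_0$ for $i<u$. By Lemma~\ref{lem-step} and the monotonicity of $\nu$, we have $\nu(d_{i+1})\le\frac23\nu(d_i)$ for these $i$. Therefore $\nu(d_u)\le(2/3)^ut<1$. This means that all values of $W=-q\,w_M$ are congruent to $0$ modulo $p^{d_u}$. Since $d_u\ge\theta d_0$, we have $p^{a_1}\ge L^\theta/p$. So $\C$ is divisible by $p^{a_1}/q\ge L^\theta/q^4$. \hfill$\square$

\begin{corollary}\label{cor-cyclic}
Let $\C$ be a $t$-weight cyclic code over $\gf(q)$ of length prime to $q$. If every root of its check polynomial has multiplicative order at least $L$, then $\C$ is divisible by a power of $p$ that is at least $L^\theta/q^4$.
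\end{corollary}

\begin{proof}
The cyclic shift induces a map $T\in\GL(V)$ that permutes the columns of a generator matrix. The eigenvalues of $T$ are the roots of the check polynomial, or their inverses. If $T^\ell x=x$ for some $x\ne0$ and $\ell\geq1$, then some eigenvalue has order dividing $\ell$, so $\ell\ge L$. Apply Theorem~\ref{thm-orbits} to the group generated by $T$.
\end{proof}

\begin{example}
Let $\mathcal{D}$ be a nonempty union of cosets of a subgroup $H$ of $\gf(p^m)^*$ that spans $\gf(p^m)$ over $\gf(p)$. Consider the code $\{(\tr(xy))_{y\in\mathcal{D}}: x\in\gf(p^m)\}$ of \cite{Ding}, where $\tr$ is the absolute trace. Multiplication by $H$ preserves the multiset of this code, and all its orbits on nonzero elements have size $|H|$. If the code has $t$ weights, then these are all divisible by a power of $p$ that is at least $|H|^\theta/p^4$.
\end{example}

\section{Concluding remarks}

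The earlier results closest to Theorem~\ref{thm-main} are Delsarte's theorem \cite{Del72}, surveyed in \cite{CK}, and Ward's divisible code bound \cite{Ward}. The latter relates the dimension to the divisor when the weights lie in a short run of consecutive multiples of that divisor. Special classes of three-weight codes were studied in \cite{CG} and \cite{KKSSW}, and the divisibility of three-valued Weil sums in \cite{Katz}. McEliece's theorem \cite{McE} expresses the divisor of a cyclic code through its nonzeros, whereas Corollary~\ref{cor-cyclic} uses only their orders and the number of weights. A survey of divisible codes is given in \cite{Kurz}. I am not aware of an earlier divisibility theorem that covers all $t$-weight codes with $t\ge3$.

Theorem~\ref{thm-stab} is in the spirit of the extension theorems of Hill and Lizak (see \cite{Hill}), of Maruta \cite{Maruta}, and of Landjev, Rousseva and Storme \cite{LRS}, and of the stability theorem of Sz\H{o}nyi and Weiner \cite{SW}. It does not contain these results, since it needs a large modulus and allows deletions as well as additions. In return it holds in every dimension and, for fixed $q$, tolerates deviations of order $\sqrt\Delta$.

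Several ingredients are borrowed. The inequality $A_t\ge hk$ is a form of the classical product condition recalled in Section~\ref{sec-intro}. Sorting Fourier coefficients into random cosets, as in (\ref{eqn-bucket}), is a technique used by Gopalan et al.\ \cite{GOSSW} for Fourier-sparse Boolean functions. Comparing second and fourth moments of integral quantities is familiar from Venkov's work on lattices \cite{Venkov}. The ordering of the values of $W$ is akin to the $p$-orderings of Bhargava \cite{Bhargava}.

The theorems above give necessary conditions and do not classify codes with a few weights. For fixed $q$ and $\varepsilon$, the lower bound in Theorem~\ref{thm-main} is informative only when $t$ is at most a constant multiple of $\log k$. Two questions remain open. The first is to close the gap between the bases $\varepsilon/(2+\varepsilon)$ and $\varepsilon$ in Theorems~\ref{thm-main} and~\ref{thm-sharp}. The second is whether $1/\theta$ in Theorem~\ref{thm-orbits} can be bounded by a polynomial in $t$.

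\end{document}
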